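\documentclass[5p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Removal of first-order transitions by a strangeness-chemical
potential in strong interaction models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A negative strangeness-chemical potential $\mu_S$ was found numerically
to turn the chiral transition of one parity-doublet model into a
crossover. We determine when such a removal occurs, for every smooth
mean-field density functional of the baryon octet whose interaction is
convex at high density. If cold $\Xi$ matter is strictly stable, all
first-order transitions disappear below a finite $\mu_S$, at every
temperature and baryo-chemical potential. If it is unstable, a transition
survives. For interactions that scale with the light-quark content, the
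two cases are separated by the value $F_0\simeq-4.4$ of the nuclear Landau
parameter, and we bound the required $\mu_S$ in closed form. The
liquid-gas line is removed as well. For a standard Skyrme interaction we
prove that it exists at $\mu_S=-214$ MeV and is absent for all
$\mu_S\le-225$ MeV. We also derive the law by which the critical
temperature reaches zero.
\end{abstract}

\maketitle

Heavy-ion collision experiments search for first-order transitions of
strongly interacting matter and for their critical end-points (CEPs). A
fireball has no net strangeness, but parts of it can have. It therefore
matters whether a first-order line survives a change of the
strangeness-chemical potential $\mu_S$.

The sign problem keeps lattice QCD away from cold, dense matter, so the
question has been studied mostly in effective models. Mukherjee,
Bhattacharyya and Schramm~\cite{MBS} solved the quark-hadron chiral
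parity-doublet (Q$\chi$P) model~\cite{MSS} numerically. They found that
the chiral first-order line disappears at $\mu_S=-175$ MeV. Their nuclear
liquid-gas (LG) line is still present at $\mu_S=-200$ MeV, with
$T_{\rm CEP}$ lowered from 15 to 8 MeV.

Other studies show that the outcome depends on the interaction.
Instabilities of hyperonic matter were analysed through the convexity of
the free energy in Refs.~\cite{Gulminelli,Torres}. In the model of
Ref.~\cite{Wang}, even matter with strangeness fraction 2 has an LG
transition. The closest recent work, Ref.~\cite{Pelicer}, follows the LG
critical point numerically in two parametrizations of the chiral
mean-field model. The two loci differ strongly once multistrange baryons
appear, and one of the computed loci terminates. The shift of the chiral
CEP has been calculated in functional QCD~\cite{Fu} and by extrapolating
lattice data~\cite{Shah}. To our knowledge there is no general criterion
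for the disappearance of a line, and no proof of its absence for all
temperatures and all more negative $\mu_S$.

This paper provides both, in the mean-field approximation. The main tool
is a set of bounds on the hot Fermi gas in terms of the cold one. After
describing the models, we prove the criterion, make it quantitative, and
apply it to the LG line. We then find how $T_{\rm CEP}$ vanishes. Every
number derived below is an evaluation of a displayed formula.

We consider homogeneous, isospin-symmetric matter made of finitely many
baryon species, with degeneracies $d_i$, masses $m_i$ and strangeness
$-s_i$. Antibaryons, pairing and meson condensates are omitted. With
$\lambda=-\mu_S$, the chemical potentials are $\mu_i=\mu_B+s_i\lambda$.
The free-energy density is
\begin{equation}
f(\mathbf n,T)=\sum_i f_i(n_i,T)+W(\mathbf n),
\label{f}
\end{equation}
where $f_i$ describes an ideal Fermi gas. The kinematics may be
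relativistic or non-relativistic. The interaction $W$ is subject to three
conditions only:
\begin{itemize}
\item it is twice continuously differentiable for $n_i\ge0$;
\item the potentials $\partial_iW$ are bounded below;
\item its Hessian $W''$ is positive semi-definite whenever
$n_B=\sum_in_i$ exceeds some $n_*$.
\end{itemize}
Skyrme functionals have the form (\ref{f}). So do the relativistic
functionals of Ref.~\cite{Sorensen}, which contain an LG and a
high-density transition. A chiral model takes this form if its mass
shifts are kept in the rest energies only and its meson fields are
eliminated. Fully field-dependent masses are treated after
Theorem~\ref{main}.

The equilibrium state minimises $f-\sum_i\mu_in_i$, and a first-order
transition is a jump of the minimiser. Every minimiser solves the
mean-field equations
\begin{equation}
n_i=\int\frac{\rho_i(\epsilon)\,d\epsilon}{e^{(\epsilon-\nu_i)/T}+1},
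\qquad \nu_i=\mu_i-m_i-\partial_iW .
\label{mf}
\end{equation}
Here $\rho_i=d_ikE/2\pi^2$ is the density of states at kinetic energy
$\epsilon$, and $N_i=d_ik^3/6\pi^2$ is its integral. Both vanish for
$\epsilon\le0$. In the non-relativistic case $E$ stands for $m_i$.

Write $\chi_i=\partial n_i/\partial\nu_i$. Let $D_i(n)$ be the density of
states at the Fermi surface of a cold gas of density $n$, and put
$b_i(n)=n/D_i(n)=k^2/3E$. A solution of Eq.~(\ref{mf}) is strictly stable
if $\theta<1$ and unstable if $\theta>1$, where
\begin{equation}
\theta=\text{largest eigenvalue of }-\chi^{1/2}W''\chi^{1/2}
\label{theta}
\end{equation}
and $\chi={\rm diag}(\chi_i)$.

An integration by parts gives the familiar representation of a hot gas as
an average of cold ones~\cite{Shoenberg}:
\begin{equation}
\begin{split}
n_i&=\int_0^1N_i(\nu_i+T\ell_q)\,dq,\\
\chi_i&=\int_0^1\rho_i(\nu_i+T\ell_q)\,dq .
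\end{split}
\label{avg}
\end{equation}
The variable $q$ is the occupation number, and $\ell_q=\ln(1/q-1)$. The
shift $T\ell_q$ is the same for all species.

\begin{lemma}
For each species and every $T\ge0$,
\begin{equation}
\chi\le D(n),\qquad T\chi\le n\le[\,T+b(n)\,]\chi .
\label{bounds}
\end{equation}
There is also a constant $c$, depending only on the masses and
degeneracies, such that for any two species
\begin{equation}
\chi_i\le\frac{c\,n_j}{\nu_j-\nu_i}\qquad\text{if }\nu_j>\nu_i .
\label{supp}
\end{equation}
\end{lemma}

\begin{proof}
The functions $D$ and $b$ are concave in $n$. Indeed, $D'=1/E+E/k^2$ and
$b'\propto(1+m^2/E^2)/(kE)$ decrease with $k$. Non-relativistically,
$D\propto n^{1/3}$ and $b\propto n^{2/3}$. Since $\rho=D(N)$, Jensen's
inequality in Eq.~(\ref{avg}) gives $\chi\le D(n)$.

Next, $n-T\chi=\int\rho\,q^2d\epsilon\ge0$. Put $N_q=N(\nu+T\ell_q)$,
which decreases with $q$. Integrating by parts,
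\begin{align*}
n-T\chi&=\int_0^12qN_q\,dq\le\Big(\int_0^1N_q^{1/2}dq\Big)^2\\
&\le\int_0^1D(N_q)\,dq\int_0^1b(N_q)\,dq\le\chi\,b(n).
\end{align*}
The three inequalities use $qN_q^{1/2}\le\int_0^qN_{q'}^{1/2}dq'$, the
Cauchy--Schwarz inequality with $N=Db$, and Jensen's inequality.

Finally, the ratio $\rho_i/\rho_j$ is bounded, $\rho_i$ is increasing, and
$\rho_j(\epsilon)\le3N_j(\epsilon)/\epsilon$. Hence, for $t>0$,
\[
\rho_i(\epsilon-t)\le cN_j(\epsilon)/t .
\]
This holds for all $\epsilon$, because the left side vanishes unless
$\epsilon>t$. Set $t=\nu_j-\nu_i$ and $\epsilon=\nu_j+T\ell_q$, and
integrate over $q$.
\end{proof}

Call the species with the largest $s_i$ \emph{terminal}. For the octet
this is the $\Xi$ doublet, and with the decuplet it is the $\Omega$. Let
$\eta$ be the maximum of $\theta$ at $T=0$ over all mixtures of terminal
species with $n_B\le n_*$. For a single terminal species $Y$,
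\begin{equation}
\eta=\max_{0\le n_Y\le n_*}\big[-D_Y(n_Y)\,\partial_Y^2W\big],
\label{eta}
\end{equation}
with all other densities zero. In this case $\eta$ depends only on the
cold equation of state of a one-component fluid.

\begin{theorem}\label{main}
(i) If $\eta<1$, there is a finite $\lambda_0$ with the following
property. For all $\mu_S\le-\lambda_0$, all $T\ge0$ and all $\mu_B$,
Eq.~(\ref{mf}) has exactly one solution, which is strictly stable and
continuous in these parameters. There is no first-order line, critical
point or metastable state.

(ii) If there is one terminal species and $\eta>1$, a first-order
transition exists at $T=0$ for every sufficiently negative $\mu_S$.
\end{theorem}

\begin{proof}
(i) Suppose there is a sequence of solutions with $\theta\ge1$ and
$\lambda\to\infty$. They have $n_B\le n_*$, and on this compact set
$\nabla W$ and $W''$ are bounded. Since $\chi_i\le n_*/T$, their
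temperatures obey $T\le n_*\max\|W''\|$.

If $j$ is terminal and $i$ is not, then
$\nu_j-\nu_i\ge\lambda-{\rm const}$. Equation~(\ref{supp}) gives
$\chi_i\to0$, and Eq.~(\ref{bounds}) then gives $n_i\to0$. A subsequence
of $(\mathbf n,\chi)$ therefore converges to a mixture of terminal
species, with $\chi_i\le D_i(n_i)$ for all $i$. In the limit,
$\chi^{1/2}=QD^{1/2}$ for a diagonal matrix $0\le Q\le1$. As $\eta\ge0$,
this implies $\theta\le\eta<1$, a contradiction. So all solutions are
strictly stable once $\lambda$ exceeds some $\lambda_0$.

To count them we use the Brouwer degree~\cite{Lloyd}. Let
$\mathbf n(\mathbf v)$ be the ideal-gas densities for
$\nu_i=\mu_i-m_i-v_i$, and define
\[
\Psi_a(\mathbf v)=\mathbf v-a\nabla W(\mathbf n(\mathbf v)),
\qquad0\le a\le1 .
\]
This map is continuously differentiable, also at $T=0$. At a zero, the
$v_i$ are bounded below. This bounds $\mathbf n$, and hence $\mathbf v$,
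uniformly in $a$. On a large ball, $\Psi_1$ thus has the degree of
$\Psi_0$, which is one. The degree is the sum of the signs of the Jacobian
at the zeros. At every zero of $\Psi_1$ the Jacobian is
\[
\det(1+W''\chi)=\det(1+\chi^{1/2}W''\chi^{1/2})>0 .
\]
There is therefore exactly one zero. Uniqueness and local boundedness
imply continuity.

(ii) The cold energy density has a bounded gradient on $n_B\le n_*$. For
large $\lambda$, converting any other baryon into $Y$ thus lowers
$f-\lambda\sum_is_in_i$. For $n_B\le n_*$, the minimum of this function at
fixed $n_B$ is then the energy of pure $Y$ matter, up to a linear term. It
is not convex, since $\eta>1$. At large $n_B$ the minimum grows faster
than linearly. It therefore has a supporting line that touches it at two
different densities.
\end{proof}

The first half of the proof of (i) extends to relativistic models with
masses $m_i(\varphi)$ and a scalar potential $V(\varphi)$. Fix any $n_*$.
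Suppose that the solutions with $n_B\le n_*$ have their fields in a
compact set on which $V''>0$, $m_i>0$ and $m_i''\ge0$. The parity-doublet
mass formula of Ref.~\cite{MBS} is convex, as required here.

The ideal pressure $p(\mu,m)$ is a momentum integral of
$T\ln(1+e^{(\mu-E)/T})$, which is log-concave in $(\mathbf k,\mu,m)$.
Marginals of log-concave functions are log-concave~\cite{Prekopa}. Hence
$p''\le\nabla p\,\nabla p^{\mathsf T}/p$, so $p''$ has only one positive
eigenvalue, and
\[
\partial_m^2f_i=-\det p''/\chi_i\ge0 .
\]
Also $\partial_mf_i\ge0$, and $c_i=\partial_n\partial_mf_i$ lies in
$[0,1]$, being an average of $m/E$. In the second variation, drop the
non-negative terms containing $\partial_m^2f_i$ and $m_i''$, and minimise
over $\delta\varphi$. This gives a lower bound of the previous form, with
\begin{equation}
W''_{ij}\to W''_{ij}-c_ic_j\,\nabla m_i\cdot(V'')^{-1}\nabla m_j .
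\label{scalar}
\end{equation}
Define $\eta$ with this matrix, maximising also over the fields and the
$c_i$. The Lemma holds uniformly on the compact range of masses. So if
$\eta<1$ and $\mu_S$ is sufficiently negative, there is no spinodal and no
critical point with $n_B\le n_*$, at any temperature.

We now return to Eq.~(\ref{f}) and make the criterion quantitative. Take
the octet $N,\Lambda,\Sigma,\Xi$, with masses $939$, $1116$, $1193$,
$1318$ MeV and degeneracies $4,2,6,4$. Let the interaction follow the usual
light-quark counting rule,
\begin{equation}
W=W(x),\qquad x=\sum_ig_in_i,\qquad g_i=1-\frac{s_i}{3}.
\label{count}
\end{equation}
The function $W(x)$ can be fitted to any smooth cold equation of state of
nucleon matter, with any number of transitions. Put
\[
U=W',\qquad K=-W'',\qquad\chi_g=\sum_ig_i^2\chi_i .
\]
Then $F(x)=K(x)D_N(x)$ is minus the Landau parameter $F_0$ of cold nucleon
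matter at density $x$. Its spinodal intervals are those with $F>1$. Let
$k$ be its Fermi momentum and $\epsilon_F=k^2/2m_N$.

\begin{theorem}\label{quant}
For the interaction (\ref{count}):

(i) At given $T$ and $\mu_S$ there is a first-order transition if some
solution has $K\chi_g>1$. There is none if all solutions have $K\chi_g<1$.

(ii) One has $\eta=\max_xF/F_*$, where
\begin{equation}
F_*=\frac{3^{5/3}E_N(k)}{E_\Xi(3^{1/3}k)},\qquad4.32<F_*<4.45 .
\label{Fstar}
\end{equation}
On a spinodal interval of nucleon matter whose instability ends at the
temperature $T_c$,
\begin{equation}
F(x)\le1+T_c/b_N(x).
\label{Tc}
\end{equation}

(iii) Use non-relativistic kinematics, and let $\kappa>0$ satisfy
\begin{equation}
\big(0.0411\sqrt\kappa+1/\kappa\big)\max_xF<1 .
\label{kappa}
\end{equation}
Then there is no first-order transition, at any $T$ and $\mu_B$, for
\begin{equation}
-\mu_S\ge202\ {\rm MeV}+\sup_{K(x)>0}\Big[\kappa\epsilon_F-\frac U3\Big].
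\label{explicit}
\end{equation}
\end{theorem}

\begin{proof}
(i) Fix $x>0$. Then $\nu_i=\mu_i-m_i-g_iU(x)$, and the condition
$\sum_ig_in_i=x$ determines a unique $\mu_B(x)$. Differentiation gives
\[
\frac{d\mu_B}{dx}=\frac{1-K\chi_g}{\sum_ig_i\chi_i}.
\]
If this is always positive, the solution at given $\mu_B$ is unique. If
$K\chi_g>1$ at some $x$, that solution is unstable and is never the
minimiser. The equilibrium value of $x$ runs from $0$ to $\infty$ with
$\mu_B$, so it must jump.

(ii) Pure $\Xi$ matter has $n_\Xi=3x$ and $\theta=KD_\Xi(3x)/9$ where
$K>0$. This gives $F_*=9D_N(x)/D_\Xi(3x)$. The ratio lies between its
limits $3^{5/3}m_N/m_\Xi=4.446$ and $3^{4/3}=4.327$. At $T_c$, nucleon
matter obeys $K\chi_N\le1$ on the interval. The last inequality in
Eq.~(\ref{bounds}) turns this into $Kx\le T_c+b_N$, which is
Eq.~(\ref{Tc}).

(iii) Measure energies in MeV, and put $\tau=\nu_\Lambda$ and
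$\Delta=\lambda+U/3-202$. Then
\begin{equation}
\nu_\Xi=\tau+\Delta,\quad\nu_\Sigma=\tau-77,\quad\nu_N=\tau-\Delta-25 .
\label{levels}
\end{equation}
Write $\rho_N=C\sqrt\epsilon$, and define $X=3x/2C=\epsilon_F^{3/2}$ and
$Z=\chi_g/C$. Thus $K\chi_g=FZ/\sqrt{\epsilon_F}$. At $T=0$,
\begin{equation}
X=\sum_iA_i\nu_i^{3/2},\qquad Z=\sum_iA_ig_i\nu_i^{1/2},
\label{XZ}
\end{equation}
where only species with $\nu_i>0$ contribute. The constants
$A_i=g_i(d_i/4)(m_i/m_N)^{3/2}$ are
\[
(A_N,A_\Lambda,A_\Sigma,A_\Xi)=(1,\ 0.4319,\ 1.4321,\ 0.5543).
\]
For any $L>0$, the cold gas therefore has
\begin{equation}
LZ-X=\sum_iH_i(\nu_i),\quad H_i(\nu)=A_i\sqrt\nu\,(g_iL-\nu).
\label{H}
\end{equation}
The average (\ref{avg}) is linear, and it shifts $\tau$ at fixed $\Delta$.
\emph{An upper bound on $\sum_iH_i$ that holds for all $\tau$ therefore
bounds $LZ-X$ at every temperature.}

Each $H_i$ is concave for $\nu>0$, with its maximum at $\nu=g_iL/3$. In
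units of $L^{3/2}$, the maxima are below $0.0411$ for $\Xi$, below $0.391$
for $\Lambda$ and $\Sigma$ together, and below $0.385$ for $N$. Suppose
that $\Delta\ge L$. If $\Lambda$ or $\Sigma$ is populated, then
$\nu_\Xi\ge L$, and $H_\Xi<-0.369$ in the same units. If $N$ is populated,
then $\nu_\Xi\ge2L$ and $H_\Xi<-1.30$. In all cases
$\sum_iH_i\le0.0411L^{3/2}$.

Under the condition (\ref{explicit}) we may take $L=\kappa\epsilon_F$
wherever $K>0$. This gives
$K\chi_g\le F(0.0411\sqrt\kappa+1/\kappa)<1$, and (i) applies.
\end{proof}

With $\kappa=13.3$, Eq.~(\ref{kappa}) admits $\max F\le4.44$, so the
explicit bound covers nearly the whole range in which removal is possible.
Weaker instabilities need a much smaller $\kappa$. Let
$n_0=0.16\ {\rm fm}^{-3}$, and suppose that $F\le2.2$, $U\ge-60$ MeV, and
$K\le0$ above $4n_0$. Then $\kappa=2.6$ is allowed, and all transitions
are absent for $\mu_S\le-465$ MeV.

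Equation~(\ref{Tc}) shows that the effect is not restricted to
low-temperature end-points such as that of Ref.~\cite{MBS}. A spinodal
interval beginning at $x_1$ has $F<F_*$ whenever $T_c\le3.32\,b_N(x_1)$.
With relativistic kinematics this allows $T_c$ up to 122 MeV for
$x_1=2n_0$, and up to 157 MeV for $x_1=3n_0$.

For the LG line the same method locates the threshold closely. Take
non-relativistic kinematics and the Skyrme potential
\begin{equation}
U=-210\ {\rm MeV}\,\big(z^3-\tfrac34z^4\big),\qquad z=(x/n_0)^{1/3}.
\label{skyrme}
\end{equation}
The energy per nucleon is $22.1z^2-105z^3+67.5z^4$ MeV. It saturates at
$0.162\ {\rm fm}^{-3}$ and $-15.4$ MeV, with incompressibility 229 MeV.
The $\Lambda$ and $\Xi$ potentials at $n_0$ are $-35$ and $-17.5$ MeV,
close to the values $-28$ and $-18$ MeV of Ref.~\cite{MSS}.

\begin{theorem}\label{LG}
The model (\ref{count}), (\ref{skyrme}) has a first-order transition at
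$\mu_S=-214$ MeV. It has none for $\mu_S\le-225$ MeV, at any $T$ and
$\mu_B$.
\end{theorem}

\begin{proof}
Here $\epsilon_F=36.84z^2$, so that
\[
X=223.6z^3,\qquad K\chi_g=1.409\,(1-z)Z .
\]
Take $\lambda=214$, $T=0$ and $z=0.8$. Then $\Delta=-2.336$ and $X=114.5$.
At $\tau=24.6$, Eq.~(\ref{XZ}) gives $X=113.6$ and $Z=3.69$. Both increase
with $\tau$, so the solution has $Z>3.69$ and $K\chi_g>1.03$.
Theorem~\ref{quant}(i) gives a transition.

Now let $\lambda\ge225$. Only $z<1$ matters. There $U\ge-52.5$, so
$\Delta>5$. Choose $L=54$. The maxima of $H_\Xi$, $H_\Lambda$, $H_\Sigma$
and $H_N$ lie at $\nu=6$, $12$, $12$ and $18$. They are below $16.3$, $36$,
$120$ and $153$. We bound the cold sum $H=\sum_iH_i$ in four cases.

(a) If $\tau\le1$, then $H\le16.3+H_\Lambda(1)<32$.

(b) If $\tau>1$ and neither $N$ nor $\Sigma$ is populated, then
\[
H\le J_1(\tau)=H_\Lambda(\tau)+H_\Xi(\tau+5).
\]
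This function is concave, with $J_1'(6)=0.33$, $J_1'(7)=-0.22$ and
$J_1(7)=44.66$. Hence $H<45$.

(c) If $N$ is populated and $\Sigma$ is not, then $H\le J_2(\nu_N)$, where
\[
J_2(\nu)=H_N(\nu)+H_\Lambda(\nu+30)+H_\Xi(\nu+35).
\]
This function is concave, with $J_2(6)=35.94$, $J_2'(6)=0.21$ and
$J_2'(7)<-1$. Hence $H<37$.

(d) If $\Sigma$ is populated, then $H_\Lambda\le H_\Lambda(77)<-155$ and
$H_\Xi\le H_\Xi(82)<-321$. Hence $H<0$.

Thus $54Z-X\le h$ at every temperature, with $h=45$. For $z\le0.2$ we have
$\Delta>18$. Then $H_\Xi<0$ in case (b), and $h=37$ may be used. It
follows that
\begin{equation}
K\chi_g\le\frac{(1-z)(h+224z^3)}{38.3}.
\end{equation}
For $h=37$ the numerator is at most 37, since $224z^2(1-z)<37$. For $h=45$
it equals $37.43$ at $z=0.2$, and its only local maximum in $(0.2,1)$ is
$37.39$, at $z=0.62$. So $K\chi_g<0.98$ for all solutions.
\end{proof}

The last LG transition of this model therefore disappears between $-214$
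and $-225$ MeV. This is just beyond the value $-200$ MeV, at which
Ref.~\cite{MBS} found $T_{\rm CEP}$ roughly halved.

We finally consider $T_{\rm CEP}$ as a function of $\mu_S$. This part is
local and does not use the form (\ref{f}), so quarks, scalar fields and
excluded volumes are allowed. It adapts the Landau analysis known from
metamagnetic quantum critical end-points~\cite{Millis}.

Let $y$ be minus the strangeness density. Let $G(n,\lambda,T)$ be
$f-\lambda y$, made stationary in all fields and in the composition at
fixed $n_B=n$. We assume that this constrained stationary point is
non-degenerate. Primes now denote derivatives with respect to $n$ at fixed
$\lambda$. Suppose that the cold density jump closes at $\mu_S=\mu_S^c$,
in an equilibrium state with density $n_c>0$ and $G''=0$.

This state cannot lie on a particle threshold that is crossed with
non-zero slope. To see this, let $G_0$ be the smooth function obtained by
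omitting the species in question, and let $\nu(n)$ be its kinetic chemical
potential in that background. The species adds $-C'\nu^{5/2}$ to the
potential, with $C'>0$, and displaces the stationary point by
$O(\nu^{3/2})$. For $\nu>0$,
\[
G=G_0-C'\nu^{5/2}+O(\nu^3).
\]
If $G_0''(n_c)=0$ and $\nu'(n_c)\ne0$, the negative term dominates on one
side of $n_c$. Then $G$ falls below its tangent, and the state is not in
equilibrium.

Away from thresholds, the Sommerfeld expansion reads
$G=G|_{T=0}-\gamma T^2/2+O(T^4)$, with smooth coefficients. Here
$\gamma T$ is the entropy density. Stability requires $G'''=0$ at the cold
end-point, and generically $G_4=G''''>0$. Nearby, the equation $G'''=0$
then has a unique smooth solution for $n$. Since $\partial_\lambda G=-y$,
the value of $G''$ there is
\begin{equation}
R=y''(\mu_S-\mu_S^c)-\tfrac12\gamma''T^2,
\end{equation}
up to terms of second order in $\mu_S-\mu_S^c$ and $T^2$. A transition
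exists for $R<0$, and the common-tangent construction gives
$(\Delta n_B)^2\simeq-24R/G_4$. For non-zero $y''$ and $\gamma''$,
\begin{equation}
T_{\rm CEP}^2\simeq\frac{2y''}{\gamma''}\,(\mu_S-\mu_S^c).
\label{law}
\end{equation}
Both coefficients are properties of cold matter.

If the cold transition lies at $\mu_S>\mu_S^c$, then $y''<0$. For
$\gamma''<0$ the line shrinks to a point, and $T_{\rm CEP}$ reaches zero
with infinite slope. For $\gamma''>0$ the line only detaches from the
$T=0$ axis. A calculation at $T=0$ and one value of $\mu_S$ thus cannot
establish a crossover at all temperatures, which is why the bounds above
are needed.

The Polyakov-loop sector of Ref.~\cite{MSS} changes this exponent once
quarks are populated. It shifts their chemical potential by $T\ln\Phi$,
and its potential contains a term linear in $T$. Then $G$ acquires a term
$-Tw(n)$. For $w''\ne0$, the same steps give
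$T_{\rm CEP}\simeq(y''/w'')(\mu_S-\mu_S^c)$.

In conclusion, for the octet functionals (\ref{f}), the stability of cold
$\Xi$ matter decides whether a negative strangeness-chemical potential
removes all first-order lines. Only the marginal case $\eta=1$ is left
open. With light-quark counting, the removal extends to the LG line and to
high-density transitions with critical temperatures above 100 MeV, and the
required $\mu_S$ is bounded explicitly.

These are mean-field results, and they describe physical matter only
where kaons do not condense. The number in Theorem~\ref{LG} would be
shifted by additional hyperon-hyperon forces, which Theorem~\ref{main}
allows. Theorems~\ref{main}--\ref{LG} do not include the quark and
excluded-volume sectors of the Q$\chi$P model, so they do not determine
its threshold of $-175$ MeV.

A fixed isospin-chemical potential can be included in
Theorem~\ref{main}(i) by treating the charge states as separate species.
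Its effect on the threshold of Theorem~\ref{LG} remains to be worked out.

\end{document}
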